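\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Stadlmann~\cite{Stadlmann} showed that $H_1=\liminf_{n\to\infty}(p_{n+1}-p_n)\leq 240$,
using new equidistribution estimates and a large computer calculation. We give a short
proof of this bound which needs neither. The sieve weights come from a single product
function, and the $49$-dimensional integrals are controlled by an inequality in one
variable which can be checked by hand.
\end{abstract}

\title{Prime gaps of at most 240 without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns $H_1=\liminf_{n\to\infty}(p_{n+1}-p_n)$, where $p_n$ is the $n$th
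prime. Building on the method of Goldston, Pintz and Y{\i}ld{\i}r{\i}m~\cite{GPY},
Zhang~\cite{Zhang} proved that $H_1$ is finite. The multidimensional sieve of Maynard and
Tao then led to $H_1\leq 600$~\cite{Maynard} and to $H_1\leq 246$~\cite{VSS}, where the
problem rested until Stadlmann~\cite{Stadlmann} obtained $H_1\leq 240$ in 2026. Smaller
values have since been announced, including $236$ by Song and Yue~\cite{SongYue}, $186$ by
OpenAI~\cite{OpenAI} and $182$ in~\cite{Astra}. Lewulis~\cite{Lewulis} gives further
references, among them a concurrent preprint of H.~Zhang which also reports the bound $240$.

\medskip

As far as we know, all earlier proofs of a bound of $246$ or less depend on machine
calculation. In~\cite{Stadlmann}, five equidistribution estimates are extended to new sets
of moduli by reworking their proofs, and the sieve weights are obtained from matrices which
can take days to compute. The function used in~\cite{Astra} has $726$ rational
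coefficients. Our purpose is to give a proof of Stadlmann's theorem which a reader can
verify in full.

\begin{thm}\label{thm}
Every admissible $49$-tuple has infinitely many translates which contain at least two
primes. In particular, $H_1\leq 240$.
\end{thm}

Apart from classical results such as the Bombieri--Vinogradov theorem, we quote two results
from 2014: Polymath's estimate for doubly densely divisible moduli~\cite{EDZ}, and the
standard evaluation of the main terms of the Selberg sieve~\cite{VSS}. The first is deep,
and rests in part on Deligne's work. It is made up of three of the five estimates which are
extended in~\cite{Stadlmann}, and we need them only as published. We use no prime minorant,
no epsilon-enlargement and no earlier numerical result on the sieve. Our numerical work
amounts to a few dozen evaluations of explicit functions of one variable.

\subsection{Proof strategy}
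We measure divisors by their logarithms to base $y=x^{3/1960}$ and work inside the simplex
$t_1+\dots+t_{49}<170$. This produces moduli up to $y^{340}=x^{51/98}$, so we have to
remove part of the simplex. Roughly speaking, we keep a divisor $d$ if, for each large
prime $p\mid d$, the product of $p$ and all prime factors $p'\geq p$ of $d$ is at most
$y^{170}$. Multiplying two such inequalities shows that the least common multiple of two
divisors is doubly densely divisible. The idea of securing multiple dense divisibility
through separate conditions on the two divisors is due to OpenAI~\cite{OpenAI}, and we use
a simple symmetric form of it.

\medskip

Our test function is $\prod_i(1+t_i)^{-1}$, cut off at $t_i=85$. Maynard~\cite{Maynard}
introduced functions of this shape for large dimensions, and Lewulis~\cite{Lewulis} found
numerically that they already perform well in dimension about $50$. As in~\cite{Astra}, we
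first prove the sieve inequality on a convenient larger support, with a surplus, and then
pay for the part that must be removed.

\medskip

The new step is the proof of this surplus, in which neither of the two sieve integrals is
evaluated. Any symmetric function integrates to zero against $t_1+\dots+t_{48}-48t_{49}$,
so we may add such a term to the integrand for free. We choose it so that the sieve
inequality holds \emph{on every line parallel to the $t_{49}$-axis}. The inequality on a
line depends only on $t_1+\dots+t_{48}$, which leaves a problem in one variable. This can
be seen as a counterpart for lower bounds of the weights $1-\sum_jt_j+kt_i$ with which
Polymath~\cite{VSS} bounded the sieve ratio from above.

\subsection{Structure of the paper}
Section~\ref{sec:sieve} reduces Theorem~\ref{thm} to an equidistribution estimate and an
inequality between integrals. Section~\ref{sec:equi} proves the estimate and
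Section~\ref{sec:int} proves the inequality. Section~\ref{sec:final} puts them together.

\subsection{Notation}
The letter $p$ is reserved for primes, and $\mu$, $\phi$, $\tau$, $\omega$ and $\Lambda$
are the usual arithmetic functions. We put $\vartheta(n)=\log n$ if $n$ is prime and
$\vartheta(n)=0$ otherwise. A tuple of distinct integers is admissible if it misses a
residue class modulo every prime. Asymptotic notation refers to $x\to\infty$, and
\[
\eta=\frac{3}{1960},\qquad y=x^{\eta},\qquad W=\prod_{p\leq\log\log\log x}p,\qquad
B=\frac{\phi(W)}{W}\log y .
\]
For squarefree $q$, we write $q_{<p}$ for the product of the prime factors of $q$ which are
less than $p$, and $q_{\geq p}=q/q_{<p}$. For $(a,q)=1$ we set
\[
\Delta(q,a)=\sum_{\substack{x\leq n\leq 2x\\ n\equiv a\,(q)}}\Lambda(n)
-\frac{1}{\phi(q)}\sum_{\substack{x\leq n\leq 2x\\ (n,q)=1}}\Lambda(n).
\]
Results of~\cite{EDZ} and~\cite{VSS} are numbered as in the arXiv versions.

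\section{The GPY sieve}\label{sec:sieve}

Here we run the Maynard--Tao sieve on our support. Except for Lemma~\ref{lem:lcm}, the
argument is that of~\cite[Sections 4 and 5]{VSS}.

\subsection{Important definitions}

\begin{defn}[Support]\label{def:support}
Let $\Omega$ be the set of $t\in[0,\infty)^{49}$ such that $t_1+\dots+t_{49}<170$ and
\[
\min_{i\in S}t_i+\sum_{i\in S}t_i<170
\quad\text{for every nonempty $S\subseteq\{1,\dots,49\}$ with }\min_{i\in S}t_i\geq 1 .
\]
\end{defn}

The set $\Omega$ is bounded and relatively open in $[0,\infty)^{49}$. A point of $\Omega$
stays in $\Omega$ when its coordinates are decreased.

\begin{defn}[Moduli]\label{def:moduli}
Let $\mathcal{Q}$ be the set of squarefree $q\leq y^{340}$ such that
$p^2q_{\geq p}\leq y^{340}$ for every prime $p\mid q$ with $p>y$. We say that the primes
equidistribute over $\mathcal{Q}$ if, for every $A>0$,
\begin{equation}\label{eq:equi}
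\sum_{q\in\mathcal{Q}}|\Delta(q,a)|\ll_A\frac{x}{(\log x)^A}
\end{equation}
uniformly in integers $a$ coprime to $\prod_{p\leq x}p$.
\end{defn}

\begin{defn}[Integrals]
For a real, compactly supported $F\in L^2([0,\infty)^{49})$, let
\[
I(F)=\int F(t)^2\,dt,\qquad
J_i(F)=\int\Big(\int_0^\infty F(t)\,dt_i\Big)^2\prod_{j\neq i}dt_j .
\]
\end{defn}

\subsection{Main sieve statement}

\begin{prop}\label{prop:sieve}
Assume that the primes equidistribute over $\mathcal{Q}$, and that some real
square-integrable function $F$ which vanishes outside $\Omega$ satisfies
\begin{equation}\label{eq:key}
\sum_{i=1}^{49}J_i(F)>\frac{1960}{3}\,I(F).
\end{equation}
Then every admissible $49$-tuple has infinitely many translates which contain at least two
primes.
\end{prop}

The following lemma is the reason for our choice of $\Omega$.

\begin{lemma}\label{lem:lcm}
Let $x$ be large, and suppose that $(\log_yd_i)_{i\leq49}$ and $(\log_yd_i')_{i\leq49}$ lie
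in $\Omega$. Then every squarefree $q\leq y^{340}$ which divides $W\prod_id_id_i'$ belongs
to $\mathcal{Q}$.
\end{lemma}

\begin{proof}
Let $p\mid q$ with $p>y$. Then $p$ divides some $d_i$ or $d_i'$, and so $p<y^{170}$. Put
$S=\{i:d_i\geq p\}$ and $S'=\{i:d_i'\geq p\}$. We have
\[
p\prod_{i\in S}d_i<y^{170}\qquad\text{and}\qquad p\prod_{i\in S'}d_i'<y^{170}.
\]
For a nonempty index set this follows from Definition~\ref{def:support}, and for an empty
one it is the bound $p<y^{170}$. Since $q_{\geq p}$ divides
$\prod_{i\in S}d_i\prod_{i\in S'}d_i'$, the product of the two inequalities gives
$p^2q_{\geq p}<y^{340}$.
\end{proof}

\subsection{Asymptotics}
For the main terms we quote~\cite[Lemma 4.1]{VSS}, rescaled from base $x$ to base $y$.

\begin{lemma}[Polymath]\label{lem:main}
Let $k\geq1$ be fixed, and let $f_1,\dots,f_k,g_1,\dots,g_k:[0,\infty)\to\mathbb{R}$ be
fixed smooth functions of compact support. Then
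\[
\sum_{d_1,d_1',\dots,d_k,d_k'}\ \prod_{i=1}^k
\frac{\mu(d_i)\mu(d_i')f_i(\log_yd_i)g_i(\log_yd_i')}{[d_i,d_i']}
=B^{-k}\Big(\prod_{i=1}^k\int_0^\infty f_i'(t)g_i'(t)\,dt+o(1)\Big),
\]
where the sum is over tuples for which $W,[d_1,d_1'],\dots,[d_k,d_k']$ are pairwise
coprime. The formula remains true with denominators $\phi([d_i,d_i'])$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:sieve}}
The forms $I$ and $J_i$ are continuous on $L^2(\Omega)$. By density we may therefore assume
that $F(t)=\sum_l\prod_iu_{l,i}(t_i)$ is a finite sum of products of smooth functions, each
product being supported in a closed box inside $\Omega$. Put
\[
f(t)=\sum_l\prod_{i=1}^{49}\int_{t_i}^\infty u_{l,i}(s)\,ds .
\]
As $\Omega$ is preserved by decreasing coordinates, $f$ is supported in a compact subset of
$\Omega$. In particular $\sum_it_i\leq170-\varepsilon$ on its support, for some fixed
$\varepsilon>0$.

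Let $(h_1,\dots,h_{49})$ be admissible, choose $b$ such that all $b+h_i$ are coprime to
$W$, and define
\[
\nu(n)=\Big(\sum_{d_i\mid n+h_i\ \forall i}\mu(d_1)\cdots\mu(d_{49})\,
f(\log_yd_1,\dots,\log_yd_{49})\Big)^2 .
\]
Sums over $n$ will run over $x\leq n\leq2x$ with $n\equiv b\ (W)$. When we expand the
square, a term can be nonzero for such an $n$ only if $W$ and the $[d_i,d_i']$ are
squarefree and pairwise coprime, since every prime factor of a difference $h_i-h_j$ divides
$W$ for large $x$. The term then occurs for $x/(W\prod_i[d_i,d_i'])+O(1)$ values of $n$.
There are $O(y^{340})$ terms, and so Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:S1}
\sum_n\nu(n)=(I(F)+o(1))\frac{x}{WB^{49}} .
\end{equation}

Next we fix $i$ and show that
\begin{equation}\label{eq:S2}
\sum_n\nu(n)\vartheta(n+h_i)=(J_i(F)+o(1))\frac{x}{\phi(W)B^{48}} .
\end{equation}
If $n+h_i$ is prime, only $d_i=1$ contributes to $\nu(n)$, so we impose this condition. The
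resulting weight is at most $x^{o(1)}$ by the divisor bound. With an error
$O(x^{1/2+o(1)})$ we can then replace $\vartheta$ by $\Lambda$, and the range of summation
by $x\leq n+h_i\leq2x$. Each term of the expanded square now restricts $n+h_i$ to one
primitive class $a$ modulo $q=W\prod_{j\neq i}[d_j,d_j']$, namely
\[
a\equiv b+h_i\ (W),\qquad a\equiv h_i-h_j\ ([d_j,d_j'])\quad\text{for }j\neq i .
\]
We have $q\leq Wy^{340-2\varepsilon}\leq y^{340}$, so $q\in\mathcal{Q}$ by
Lemma~\ref{lem:lcm}. The sum of $\Lambda$ over the class is
\[
\frac{1}{\phi(q)}\sum_{x\leq m\leq2x}\Lambda(m)
+O\Big(\frac{(\log x)^2}{\phi(q)}\Big)+\Delta(q,a).
\]
By Lemma~\ref{lem:main} and the prime number theorem, the first terms add up to the right
side of~\eqref{eq:S2}. The second terms contribute at most $(\log x)^{O(1)}$.

For the third terms, let $\mathcal{A}$ be the set of classes modulo $\prod_{p\leq x}p$
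which reduce to $b+h_i$ modulo $W$, and to one of the $48$ classes $h_i-h_j$, $j\neq i$,
modulo each remaining prime. These classes are primitive. Each class $a$ modulo $q$ above
is the reduction of a proportion $48^{-\omega(q/W)}$ of $\mathcal{A}$, and each $q$ comes
from at most $\tau(q)^{O(1)}$ terms. The total contribution is therefore
\[
\ll\frac{1}{|\mathcal{A}|}\sum_{a\in\mathcal{A}}\sum_{q\in\mathcal{Q}}
\tau(q)^{O(1)}|\Delta(q,a)|
\ll\big(x(\log x)^{O(1)}\big)^{1/2}
\max_{a\in\mathcal{A}}\Big(\sum_{q\in\mathcal{Q}}|\Delta(q,a)|\Big)^{1/2},
\]
by the Cauchy--Schwarz inequality and the trivial bound
$\Delta(q,a)\ll x(\log x)/\phi(q)$. By~\eqref{eq:equi} this is $O_A(x(\log x)^{-A})$ for
every $A$, which proves~\eqref{eq:S2}.

Since $WB/\phi(W)=\eta\log x$, the estimates~\eqref{eq:S1} and~\eqref{eq:S2} yield
\[
\sum_n\nu(n)\Big(\sum_{i=1}^{49}\vartheta(n+h_i)-\log3x\Big)
=\Big(\eta\sum_{i=1}^{49}J_i(F)-I(F)+o(1)\Big)\frac{x\log x}{WB^{49}} .
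\]
By~\eqref{eq:key} this is positive for all large $x$. Hence there is an $n\in[x,2x]$ for
which two of the numbers $n+h_i$ are prime. \qed

\section{Equidistribution estimates}\label{sec:equi}

The goal of this section is the first hypothesis of Proposition~\ref{prop:sieve}.

\begin{prop}\label{prop:equi}
The primes equidistribute over $\mathcal{Q}$.
\end{prop}

\subsection{Equidistribution ingredients}
We need the first two cases of~\cite[Definition 2.1]{EDZ}.

\begin{defn}[Dense divisibility]
Let $Y\geq1$. A positive integer $n$ is $Y$-densely divisible if it has a divisor in
$[R/Y,R]$ for each $R\in[1,Yn]$. It is doubly $Y$-densely divisible if, for each such $R$,
it has divisors $r_1,r_2\in[R/Y,R]$ such that $r_1$ and $n/r_2$ are $Y$-densely divisible.
\end{defn}

\begin{lemma}[Polymath]\label{lem:MPZ}
Fix $\theta>\frac12$ and $\delta>0$ with $140\theta+80\delta<73$, and fix $A>0$. Uniformly
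in integers $a$ coprime to $\prod_{p\leq x}p$, we have
$\sum_q|\Delta(q,a)|\ll x(\log x)^{-A}$, where the sum is over the squarefree, doubly
$x^\delta$-densely divisible $q\leq x^\theta$.
\end{lemma}

\begin{proof}
Write $\theta=\frac12+2\varpi$, so that $280\varpi+80\delta<3$. The assertion is the
estimate $\mathrm{MPZ}^{(2)}[\varpi,\delta]$ of~\cite{EDZ}. Doubly densely divisible numbers
are densely divisible, so Lemma~2.7 and Theorem~2.8(ii), (iv), (v) of that paper give this
estimate whenever $\varpi<\frac1{12}$, $\delta<\frac14+\varpi$ and there is a $\sigma$ with
$\max(\frac1{10},2\varpi)<\sigma<\frac12$ and
\[
56\varpi+16\delta+4\sigma<1,\qquad 68\varpi+14\delta<1,\qquad
\sigma>\tfrac1{18}+\tfrac{28}{9}\varpi+\tfrac29\delta .
\]
Our assumption gives $\varpi<\frac3{280}$ and $\delta<\frac3{80}$, as well as
$56\varpi+16\delta<\frac35$, $68\varpi+14\delta<\frac34$ and
$\frac{28}9\varpi+\frac29\delta<\frac1{30}$. Thus any $\sigma$ slightly larger than
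$\frac1{10}$ will do.
\end{proof}

The next criterion is of a known type; see Tenenbaum~\cite{Tenenbaum} for dense
divisibility and Sarajian and Weingartner~\cite{SW} for its multiple version. We include
the proof.

\begin{lemma}\label{lem:dd}
Let $Y\geq1$ and let $n$ be squarefree. If $p^2\leq Yn_{<p}$ for every prime $p\mid n$ with
$p>Y$, then $n$ is doubly $Y$-densely divisible.
\end{lemma}

\begin{proof}
Call a squarefree number $n$ a \emph{chain} if $p\leq Yn_{<p}$ for all $p\mid n$. We first
show by induction that a chain $n$ has a divisor in $[R/Y,R]$ for each $R\in[1,Yn]$. This is
clear for $n=1$. Otherwise write $n=mp$, where $p$ is the largest prime factor. If
$R\leq Ym$, a divisor of $m$ will do. If $R>Ym$, then $1\leq R/p\leq Ym$, so $m$ has a
divisor $r\in[R/(pY),R/p]$, and we take $rp$. Thus chains are $Y$-densely divisible.

A number $n$ satisfying the hypothesis of the lemma is a chain, and the hypothesis passes
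from $n$ to $m$. For such $n$, the divisor produced by the induction is itself a chain. To
see this we only need $p\leq Yr$ in the last step. This is trivial if $p\leq Y$, and
otherwise $Yr\geq R/p>Ym/p\geq p$. So we have found $r_1$. Applying the same result with
$Yn/R$ in place of $R$, we get a chain $r\mid n$ in $[n/R,Yn/R]$, and we take $r_2=n/r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:equi}}
Since $326\eta<\frac12$, the moduli $q\leq y^{326}$ are covered by the Bombieri--Vinogradov
theorem. Any other $q\in\mathcal{Q}$ satisfies $y^{340-j}<q\leq y^{341-j}$ for some
$j\in\{1,\dots,14\}$. For each of its prime factors $p>y$ we then have
\[
p^2\leq\frac{y^{340}}{q}\,q_{<p}\leq y^jq_{<p},
\]
so $q$ is doubly $y^j$-densely divisible by Lemma~\ref{lem:dd}. For each $j$ we apply
Lemma~\ref{lem:MPZ} with $\theta=(341-j)\eta$ and $\delta=j\eta$. This is allowed because
$\theta\geq327\eta>\frac12$ and
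\[
140\theta+80\delta=(47740-60j)\eta\leq47680\eta=73-\tfrac1{49}.
\]
Summing over $j$ gives~\eqref{eq:equi}. \qed

\section{Integrals via an inequality in one variable}\label{sec:int}

We turn to the second hypothesis of Proposition~\ref{prop:sieve}. On $[0,\infty)^{49}$ we
define
\[
G(t)=\begin{cases}
\prod_{i=1}^{49}(1+t_i)^{-1}&\text{if $\sum_it_i<170$ and $\max_it_i<85$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{prop:int}
The function $F=G\cdot1_\Omega$ satisfies~\eqref{eq:key}.
\end{prop}

Throughout this section, $X_1,\dots,X_{49}$ are independent random variables with density
$(1+t)^{-2}$ on $[0,\infty)$. Thus $\mathbb{P}(X_i\geq s)=1/(1+s)$.

\subsection{The inequality on a line}
Let
\[
\psi(u)=0.089-0.0002\,u-0.0000019\,u^2 .
\]
For $0\leq\ell\leq170$ we write $\ell_*=\min(\ell,85)$ and set
\begin{equation}\label{eq:Phi}
\Phi(\ell)=\log^2(1+\ell_*)
+\int_0^{\ell_*}\frac{(170-\ell-48t)\,\psi(\ell-t)-\frac{40}{3}}{(1+t)^2}\,dt .
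\end{equation}
The three coefficients of $\psi$ were chosen to make the following lemma true, and they
play no other role.

\begin{lemma}\label{lem:line}
We have $\Phi(\ell)\geq0$ for $0\leq\ell\leq1$, and $\Phi(\ell)\geq0.02$ for
$1\leq\ell\leq170$.
\end{lemma}

\begin{proof}
First let $\ell\leq85$. Put $z=1+\ell$ and $r(z)=\Phi(\ell)$. Writing
$170-\ell-48t=219-z-48(1+t)$ and integrating, we obtain
\[
r(z)=\log^2z-\tfrac{40}{3}\big(1-\tfrac1z\big)+0.089D_0-0.0002D_1-0.0000019D_2,
\]
where $D_j$, the contribution of the monomial $u^j$, is given by
\begin{align*}
D_0&=220-z-219/z-48\log z,\\
D_1&=(z-1)(267-z)-(219+47z)\log z,\\
D_2&=-z^3+291z^2-95z-195-(438z+46z^2)\log z .
\end{align*}
It follows that $z^2r''(z)=U(z)+V(z)$, where, exactly,
\begin{align*}
U(z)&=6.2282-2\log z-\frac{36.946}{3z},\\
V(z)&=0.0102322\,z+(0.0001748\log z-0.0004436)z^2+0.0000114\,z^3 .
\end{align*}
The function $U$ increases up to $z=18.473/3$, where it is less than $0.6$, and then
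decreases. The function $V$ is increasing for $z\geq1$, since
$V'(z)\geq0.01-0.0008z+0.00003z^2>0$.

On $[1,2]$ we have $z^2r''(z)\leq U(2)+V(2)<0$. As $r(1)=0$ and $r(2)>0.499$, concavity
proves the first assertion.

If $K\geq0$ and $z^2r''(z)\leq K$ on $[a,b]$, then comparison with the chord gives
\begin{equation}\label{eq:chord}
r(z)\geq\min\{r(a),r(b)\}-\frac{K(b-a)^2}{8a^2}\qquad\text{for }a\leq z\leq b.
\end{equation}
We may use any $K\geq0.6+V(15)$ when $b\leq15$, and any $K\geq\max\{0,U(a)+V(b)\}$ when
$a\geq15$. This gives the following table.
\[
\begin{array}{c|c|c|c|c}
[a,b]&r(a)\geq&r(b)\geq&K&K(b-a)^2/(8a^2)\leq\\ \hline
{[2,4]}&0.499&0.304&0.8&0.100\\
{[4,7]}&0.304&0.113&0.8&0.057\\
{[7,10]}&0.113&0.048&0.8&0.019\\
{[10,12]}&0.048&0.035&0.8&0.004\\
{[12,15]}&0.035&0.032&0.8&0.007\\
{[15,20]}&0.032&0.043&0.4&0.006\\
{[20,30]}&0.043&0.055&0.4&0.013\\
{[30,40]}&0.055&0.042&0.5&0.007\\
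{[40,50]}&0.042&0.030&1.1&0.009\\
{[50,58]}&0.030&0.039&1.9&0.007\\
{[58,68]}&0.039&0.095&3.6&0.014\\
{[68,86]}&0.095&0.385&8.3&0.073
\end{array}
\]
In every row the right side of~\eqref{eq:chord} exceeds $0.02$. This settles
$1\leq\ell\leq85$.

Finally let $\ell=85+w$ with $w\geq0$. Then
\[
\Phi(\ell)=\log^286-\tfrac{40}{3}\cdot\tfrac{85}{86}+(133-w)P_2(w)-48P_1(w),
\qquad P_j(w)=\int_0^{85}\frac{\psi(85+w-t)}{(1+t)^j}\,dt .
\]
The $P_j$ are quadratic polynomials. With coefficients rounded to six significant figures,
\begin{align*}
P_1(w)&=0.294981-2.02355\cdot10^{-3}\,w-8.46326\cdot10^{-6}\,w^2,\\
P_2(w)&=0.0592612-5.03748\cdot10^{-4}\,w-1.87791\cdot10^{-6}\,w^2 .
\end{align*}
So $\Phi(85+w)$ is a cubic in $w$ with positive leading coefficient, and its coefficients
of $1$, $w$ and $w^2$ are $0.385\ldots$, $-0.0291\ldots$ and $0.000660\ldots$. Therefore
\[
\Phi(85+w)\geq0.38-0.03w+0.00065w^2\geq0.38-\frac{0.03^2}{4\cdot0.00065}>0.02 .\qedhere
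\]
\end{proof}

\subsection{The surplus on the simplex}

\begin{lemma}\label{lem:surplus}
We have $\sum_{i}J_i(G)-\frac{1960}{3}I(G)\geq0.14$.
\end{lemma}

\begin{proof}
By symmetry the left side equals $49\big(J_{49}(G)-\frac{40}3I(G)\big)$. Also by symmetry,
\[
\int G(t)^2\,\psi(170-t_1-\dots-t_{49})\,(t_1+\dots+t_{48}-48t_{49})\,dt=0 .
\]
We add this integral to $J_{49}(G)-\frac{40}3I(G)$ and integrate over $t_{49}$ first. With
$\ell=170-t_1-\dots-t_{48}$, the variable $t_{49}$ runs over $[0,\ell_*)$, and
by~\eqref{eq:Phi} the result is
\[
J_{49}(G)-\tfrac{40}3I(G)
=\int_{[0,85)^{48}\cap\{\ell>0\}}\Phi(\ell)\prod_{i=1}^{48}\frac{dt_i}{(1+t_i)^2}.
\]
By Lemma~\ref{lem:line} this is at least $0.02$ times the probability that
$X_1,\dots,X_{48}\leq30$ and $X_1+\dots+X_{48}\leq169$.

The first of these two events has probability $(30/31)^{48}>0.207$. Conditionally on it,
the variables $1+X_i$ are independent, with mean $\frac{31}{30}\log31=3.548\ldots$ and
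second moment $31$. So $X_1+\dots+X_{48}$ has conditional mean less than $123$ and
conditional variance less than $888$. By the one-sided Chebyshev inequality, the second
event has conditional probability at least $46^2/(46^2+888)>0.7$. The lemma follows, since
$49\cdot0.02\cdot0.207\cdot0.7>0.14$.
\end{proof}

\subsection{The part outside the support}
Let $E$ be the set of $t\notin\Omega$ with $G(t)\neq0$.

\begin{lemma}\label{lem:outside}
We have $\int_EG(t)^2\,dt<10^{-4}$.
\end{lemma}

\begin{proof}
If $t\in E$, there is a nonempty set $S$ with $s=\min_{i\in S}t_i\geq1$ and
$s+\sum_{i\in S}t_i\geq170$. All coordinates are less than $85$, so $S$ has at least two
elements. Choose distinct $i,j\in S$ with $t_i=s$. Among the other $47$ coordinates, let
$\sigma$ be the sum of those less than $s$, and let $\rho$ be the sum of the rest. Then
\[
\max\{s,\ 170-2s-\rho\}\leq t_j<170-s-\rho-\sigma .
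\]
Once the other coordinates are fixed, $t_j$ is thus confined to an interval of length at
most $(m(s)-\sigma)_+$, where $m(s)=\min(s,170-2s)$ and $v_+=\max(v,0)$. On this interval
$(1+t_j)^{-2}\leq(1+s)^{-2}$. Summing over the $49\cdot48=2352$ pairs $(i,j)$, we get
\begin{equation}\label{eq:union}
\int_EG(t)^2\,dt\leq\int_1^{85}\frac{2352}{(1+s)^4}\,\mathbb{E}(m(s)-\sigma_s)_+\,ds,
\qquad\text{where }\sigma_s=\sum_{l=1}^{47}X_l1_{X_l<s}.
\end{equation}

For $\lambda>0$ we have $v_+\leq e^{\lambda v-1}/\lambda$ and
$\mathbb{E}e^{-\lambda\sigma_s}\leq(L(\lambda)+\frac1{1+s})^{47}$, where
$L(\lambda)=\mathbb{E}e^{-\lambda X_1}$. Hence the integrand on the right
of~\eqref{eq:union} is at most
\[
M_\lambda(s)=\frac{2352\,e^{\lambda m(s)-1}}{\lambda(1+s)^4}
\Big(L(\lambda)+\frac1{1+s}\Big)^{47}.
\]
Integration by parts and the series for the exponential integral give
\[
L(\lambda)=1-\lambda\int_0^\infty\frac{e^{-\lambda t}}{1+t}\,dt
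=1+\lambda e^\lambda\Big(\gamma+\log\lambda+\sum_{n\geq1}\frac{(-\lambda)^n}{n\cdot n!}\Big),
\]
where $\gamma$ is Euler's constant. The first expression and the bound
$(1+t)^{-1}\geq e^{-t}$ show that $L(8)\leq\frac19$. The second gives
$L(\frac12)=0.5385\ldots$ and $L(\frac14)=0.6647\ldots$. This leads to the following bounds.
\[
\begin{array}{c|c|c|c|c}
[a,b]&\lambda&L(\lambda)\leq&10^6M_\lambda(a)\leq&10^6M_\lambda(b)\leq\\ \hline
{[1,7]}&8&1/9&1.8&0.2\\
{[7,40]}&1/2&0.54&0.1&0.7\\
{[40,50]}&1/4&0.665&0.7&2.6\\
{[50,170/3]}&1/4&0.665&2.6&7.1
\end{array}
\]
For $s\leq170/3$ we have $m(s)=s$. There $M_\lambda$ is a product of log-convex functions,
hence convex, and its integral over $[a,b]$ is at most
$(b-a)(M_\lambda(a)+M_\lambda(b))/2$. For $s\geq170/3$ we have
$M_{1/4}(s)\leq M_{1/4}(170/3)\,e^{-(s-170/3)/2}$. Altogether,
\[
10^6\int_EG(t)^2\,dt\leq6\cdot1+33\cdot0.4+10\cdot1.65+\tfrac{20}{3}\cdot4.85+2\cdot7.1<83 .
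\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:int}}
Write $\beta=\int_EG^2$. Since $F=G-G\cdot1_E$, we have $I(F)=I(G)-\beta$. The integral of
$G$ along the line through a point $t\in E$ in the $i$th coordinate direction is at most
$(\log86)(1+t_i)G(t)$. So the inequality $(a-b)^2\geq a^2-2ab$ gives
\[
J_i(F)\geq J_i(G)-2\log86\int_E(1+t_i)G(t)^2\,dt .
\]
On $E$ we have $\sum_i(1+t_i)<219$, and $438\log86-\frac{1960}3<1300$. By
Lemmas~\ref{lem:surplus} and~\ref{lem:outside},
\[
\sum_{i=1}^{49}J_i(F)-\frac{1960}3I(F)\geq0.14-1300\beta>0.01 .
\]
This proves~\eqref{eq:key}. \qed

\section{Final steps}\label{sec:final}

All that is still needed is an admissible $49$-tuple of diameter $240$. Such tuples are
well known (see~\cite{ClarkJarvis} and the tables cited in~\cite{VSS}), and we write one
down for the reader's convenience.

\begin{proof}[Proof of Theorem~\ref{thm}]
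Propositions~\ref{prop:equi} and~\ref{prop:int} supply the two hypotheses of
Proposition~\ref{prop:sieve}, and the first assertion follows. Now consider the $49$
integers
\begin{gather*}
0,\,4,\,10,\,12,\,18,\,22,\,28,\,30,\,52,\,54,\,58,\,60,\,64,\,70,\,72,\,78,\,82,\,84,\,88,\,94,\\
100,\,102,\,108,\,114,\,120,\,124,\,130,\,138,\,142,\,148,\,154,\,162,\,168,\,172,\,180,\\
184,\,190,\,192,\,198,\,204,\,208,\,210,\,214,\,220,\,228,\,232,\,234,\,238,\,240 .
\end{gather*}
They cannot occupy every class modulo a prime $p>49$. For each smaller prime they miss the
class listed below.
\[
\begin{array}{c|ccccccccccccccc}
p&2&3&5&7&11&13&17&19&23&29&31&37&41&43&47\\ \hline
\text{class}&1&2&1&6&2&1&8&17&17&19&5&11&14&6&9
\end{array}
\]
So this tuple is admissible, and infinitely many of its translates contain two primes. Hence
$H_1\leq240$.
\end{proof}

\end{document}
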